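# Quasisymmetric rigidity in dimension one: a counterexample, and a real proof away from recurrent critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and van Strien state that two topologically conjugate $C^3$ maps of the interval or circle are quasisymmetrically conjugate, provided the conjugacy respects critical points, their orders and parabolic cycles. We show that this is false as stated, even for real polynomials: superattracting cycles of odd order carry a further invariant. We identify the invariant and give a short real proof of the corrected statement when every recurrent critical point is periodic. For arbitrary maps, the same proof reduces the problem to a neighbourhood of the non-periodic recurrent critical points. We do not solve it there.

## 1. Introduction and main results

Let $M$ be a compact interval or a circle. A homeomorphism of $M$ is *quasisymmetric* (qs) if it takes adjacent intervals of equal length to intervals of uniformly comparable length. Sullivan's rigidity programme asks when a topological conjugacy can be replaced by a qs one.

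The most general answer on record is [CvS, Theorem A]. It concerns a class $\mathcal C$ of $C^3$ maps, recalled in §1.3. Call a conjugacy *type-preserving* if it matches the critical points bijectively, with their orders, and matches the parabolic periodic points bijectively.

**Statement (CvS).** *If $f,\tilde f\in\mathcal C$ have periodic points and admit a type-preserving conjugacy, then they are qs conjugate.*

This statement cannot be proved at full strength, because it is false.

**Theorem 1.1.** *Let $g(x)=x^3(1-x^2)$ on $[-1,1]$, or $g(x)=\frac14\sin^3x$ on $\mathbb R/2\pi\mathbb Z$, and put $f_a=g+ag^2$. For $0<a\le1$, the maps $f_0,f_a\in\mathcal C$ admit a type-preserving conjugacy, but no conjugacy between them is qs.*

These maps are analytic and have no parabolic cycles, so they also contradict [CvS, Theorems 1.1 and 1.2].

The missing hypothesis is condition (S) of §1.3. **Our proof of the corrected statement is complete only for maps with no non-periodic recurrent critical point.** Rigidity near such a point is the deepest part of [CvS]. We neither reprove it nor give evidence against it.

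### 1.1. Previous results

Rigidity of real quadratic polynomials is due to Graczyk–Świątek [GS] and Lyubich [Ly]. Kozlovski, Shen and van Strien [KSS] treated real polynomials whose critical points are all real and of even order. Theorem 1.1 does not affect these results. The proof in [CvS] builds on [KSS] and on the complex bounds of [CvST].

Several results are close to our positive ones. Jiang [J] treated geometrically finite maps by real methods. H. Li [Li] treated topologically exact $C^3$ maps with only repelling cycles and no recurrent critical points. Circle coverings with parabolic points are studied in [LPS] and [LN]. We allow critical points, parabolic cycles and attractors together.

### 1.2. Necessity of a further assumption

*Proof of Theorem 1.1.* Put $e=1$ for the interval and $e=\pi$ for the circle. We have $|g(x)|\le\frac14\min(1,|x|)$ on $[-e,e]$. Hence $y\mapsto y+ay^2$ is a diffeomorphism on the range of $g$, and $f_a$ has the same critical points as $g$, with the same orders. These are two quadratic turning points $\pm c$, a cubic point at $0$, and, on the circle, a cubic point at $\pi$.

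Both $[0,e]$ and $[-e,0]$ are invariant, $f_a(\pm e)=0$, and $|f_a(x)|\le\frac12\min(1,|x|)$. So $0$ is the only periodic point.

Let $h\colon[f_0(c),c]\to[f_a(c),c]$ be affine and increasing. Extend it to $[0,c]$ by $h\circ f_0=f_a\circ h$, and then to $[c,e]$ by $h=(f_a|_{[c,e]})^{-1}\circ h\circ f_0$. The same construction on $[-e,0]$ completes a type-preserving conjugacy.

Now let $H$ be any conjugacy from $f_0$ to $f_a$. It fixes $0$ and permutes $\pm c$. Since $f_0$ is odd, $H$ maps the symmetric pair $\pm f_0^n(c)$ to the pair
$$u_n=f_a^n(c),\qquad -v_n=f_a^n(-c).$$
Here $u_1>v_1>0$, and $u_n,v_n\in(0,\frac12]$ for $n\ge1$. The function $g(x)/x^2$ increases on $(0,\frac12]$. On the circle this follows from $x\cot x\ge\cos x>\frac23$. By induction,
$$\frac{u_{n+1}}{v_{n+1}}\ge\frac{g(u_n)}{g(v_n)}\ge\Big(\frac{u_n}{v_n}\Big)^2 .$$
Thus $u_n/v_n\to\infty$, and $H$ is not qs. ∎

The step of [CvS] that fails is in its Section 8.1, where superattracting points are handled by analogy with linearizable ones. A real conjugacy treats the two sides of the fixed point of $x\mapsto x^3$ independently, whereas a qs conjugacy must compare Böttcher heights across them. Such heights are familiar invariants in complex dynamics [McS].

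### 1.3. Statement of the main theorems

The class $\mathcal C$ consists of the maps $f\colon M\to M$ that are $C^3$ on a neighbourhood of $M$ and satisfy the following conditions.

1. There are finitely many critical points. Near each one, $c$, we have $f=f(c)\pm\phi^{\ell}$, where $\ell\ge2$ is an integer and $\phi$ is a $C^3$ diffeomorphism with $\phi(c)=0$.
2. If $p$ is parabolic and $s$ is least with $f^s(p)=p$ and $Df^s(p)=1$, then $f^s(x)=x+a(x-p)^{d+1}+o(|x-p|^{d+1})$ for some $a\neq0$ and $d\ge1$.

Condition 2 is our reading of the parabolic condition in [CvS], where non-degeneracy is left implicit. It plays no role in Theorem 1.1.

From now on, $f,\tilde f\in\mathcal C$ have periodic points and $h$ is a type-preserving conjugacy. After a reflection, we may assume that $h$ is increasing. Let $Q$ be the union of the orbits of the critical points and of $\partial M$. Let $\mathrm{Rec}$ be the set of non-periodic recurrent critical points.

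**Condition (S).** For every superattracting periodic point $p$, of period $s$, and all $x,y\in Q$ whose $f^s$-orbits tend to $p$ without reaching it,
$$\sup_k\frac{|f^{ks}(x)-p|}{|f^{ks}(y)-p|}<\infty\iff\sup_k\frac{|\tilde f^{ks}(h(x))-h(p)|}{|\tilde f^{ks}(h(y))-h(p)|}<\infty .$$

We shall see that (S) is automatic at any cycle containing a critical point of even order.

**Theorem A.** *Suppose $\mathrm{Rec}=\emptyset$. There is a qs conjugacy that agrees with $h$ on $Q$ if and only if (S) holds.*

For an interval $R$, put $3R=\{x\in M:\operatorname{dist}(x,R)<|R|\}$. Say that $H$ is *qs at* a set $F$ if there is $C$ with $|H(3R)|\le C|H(R)|$ for every interval $R$ meeting $F$. For $F=M$ this is ordinary quasisymmetry.

**Theorem B.** *Suppose (S) holds. There is a conjugacy $H$, equal to $h$ on $Q$ and outside the basins of periodic attractors, with the following property. Let $U\supset\mathrm{Rec}$ be open and let $E$ be forward invariant. If $H$ is qs at $E\cap U$, then $H$ is qs at $E$.*

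In particular, $H$ is always qs at the set of points that never enter $U$. It is qs on $M$ as soon as it is qs near $\mathrm{Rec}$.

## 2. Ingredients and a sketch of the proof

We push an interval forward until quasisymmetry is evident for its image, and then pull this information back. The pullback needs only an *upper* bound on the derivative, for each of the two maps. Section 4 proves that bound by removing the troublesome points one at a time. Section 5 adjusts $h$ in the attracting basins, and Section 6 combines the two.

No complex extension and no lemma of [CvS] is used. Passing to a large scale and estimating a doubling constant is the standard approach for semi-hyperbolic maps; see [Li], which also uses a derivative bound of our kind in the absence of parabolic cycles. Lemma 4.4 is a construction of Rivera-Letelier [R]; see also [BRSS]. Expanding first returns to small nice intervals are used in a similar way in [LPS].

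The proof uses equality of critical orders only at periodic critical points. It therefore cannot cover general recurrence, where the orders do matter [CvS, §1.3].

## 3. Preliminary definitions and tools

Intervals are non-degenerate. We write $x_i=f^i(x)$ and $J_i=f^i(J)$. Let $\Lambda$ be the set of periodic points whose multiplier has modulus at most $1$. The *distortion* of $f^n$ on $J$ is $\sup_J|Df^n|/\inf_J|Df^n|$.

### 3.1. Classical results

**(F1)** There are no wandering intervals, and the periods of points of $\Lambda$ are bounded [dMvS, Chapter IV, Theorems A and B]. Hence $\Lambda$ is finite. By the Contraction Principle [dMvS, §IV.5], an interval $I$ with $\inf_n|I_n|=0$ converges to a periodic orbit.

**(F2) Mañé's theorem** ([Ma]; [dMvS, §III.5]). Let $X$ be compact and contain no critical point and no point of $\Lambda$. There are $C>0$ and $\lambda>1$ such that $|Df^k(x)|\ge C^{-1}\lambda^k$ whenever $x_0,\dots,x_{k-1}\in X$.

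**(F3) Koebe principle** [vSV, Theorem C]. Let $J\subset T$, and let $f^n|_T$ be a diffeomorphism. Suppose that both components of $T_n\setminus J_n$ have length at least $\xi|J_n|$ and that $\sum_{i<n}|J_i|\le S$. Then the distortion of $f^n$ on $J$ is bounded in terms of $f$, $\xi$ and $S$.

**(F4)** If $J_0,\dots,J_{n-1}$ stay a definite distance from the critical points and have bounded total length, then $f^n$ has bounded distortion on $J$. This holds because $\log|Df|$ is Lipschitz there.

### 3.2. Short intervals

Define
$$\kappa_n(J)=\frac{|J|\,\sup_J|Df^n|}{|J_n|}.$$
Bounded distortion on $J$, for an injective iterate, bounds $\kappa_n(J)$. Moreover, for all intervals,
$$\kappa_{n+m}(J)\le\kappa_n(J)\,\kappa_m(J_n),\qquad \kappa_1(J)\le C_0.\tag{3.1}$$
The first inequality is the chain rule. For the second, it suffices to consider $x\mapsto x^\ell$. If $r=\sup_J|x|$, the image of $J$ has length at least $r^{\ell-1}|J|/2$.

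**Lemma 3.1.** *Given a compact set $K\subset M\setminus\Lambda$ and $\varepsilon>0$, there is $\delta>0$ such that, if $J_n$ meets $K$ and $|J_n|\le\delta$, then $|J_i|<\varepsilon$ for all $i\le n$.*

*Proof.* Otherwise there are intervals of length at least $\varepsilon$ with iterates that meet $K$ and have length tending to $0$. Along a subsequence they contain a common interval $I$. By (F1), $I$ converges to a cycle, and this cycle meets $K$. It cannot be hyperbolic repelling, since only countably many points converge to such a cycle. This contradicts $K\cap\Lambda=\emptyset$. ∎

### 3.3. Sides and fundamental intervals

A *side* of $p\in\Lambda$ is a small open interval in $M$ with endpoint $p$. It is *attracting* if its orbit converges to the cycle of $p$, and *repelling* otherwise. Repelling sides occur only at parabolic points.

The set $\Lambda$ has arbitrarily small neighbourhoods
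$$W=\Lambda\cup W^a\cup W^r,$$
where $W^a$ is a forward invariant union of attracting sides, and $W^r$ is a union of repelling sides invariant under the local inverse of $f$.

Along a cycle that is not superattracting, $f$ permutes the germs of sides. In each cycle of sides, of period $s$, fix an interval $D_0$ with endpoints $x$ and $f^s(x)$. Let $D_k$ be its $k$-th image in the attracting case, and its $k$-th local preimage in the repelling case. These *fundamental intervals* have disjoint interiors and tile the sides. For $k\ge1$,
$$\begin{aligned}
&\operatorname{dist}(D_k,\Lambda)\asymp|D_k|\asymp e^{-\chi k}&&\text{(hyperbolic cycle)},\\
&\operatorname{dist}(D_k,\Lambda)\asymp k^{-1/d},\quad |D_k|\asymp k^{-1-1/d}&&\text{(parabolic cycle)}.
\end{aligned}\tag{3.2}$$
Here $-\chi$ is the Lyapunov exponent of the cycle. The second line holds because $f^s$ is asymptotic to a translation in the coordinate $|x-p|^{-d}$. In the parabolic case, the ratio of the lengths of adjacent fundamental intervals tends to $1$.

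## 4. Real dynamics: a bound on the derivative

Put $\Sigma=(\mathrm{Crit}(f)\cup f^{-1}(\Lambda))\setminus\Lambda$. Let $Y_*\subset\Sigma$ consist of the critical points whose orbit closure meets $\mathrm{Rec}$. For $Y\subset\Sigma$, consider the following property.

**$P(Y)$.** For every open $U\supset Y$ and compact $K\subset M\setminus\Lambda$, there are $\delta,C>0$ as follows. Call $(J,n)$ *admissible* if $J_0,\dots,J_{n-1}$ miss $U$, $J_n$ meets $K$, and $|J_n|\le\delta$. Then:

- (a) $\kappa_n(J)\le C$ for every admissible pair;
- (b) each $J$ occurs in only finitely many admissible pairs.

**Proposition 4.1.** *$P(Y_*)$ holds.*

We may assume that $M$ is a circle. Indeed, if $M$ is an interval, embed it in a circle. Continue $f$ from both ends without new critical points, winding around if necessary, until the two pieces meet at a quadratic or cubic critical fixed point $q$.

A periodic orbit close to $M\cup\{q\}$ lies in that set, because periodic endpoints are isolated among points of period at most two. A Kupka–Smale perturbation supported away from $M\cup\{q\}$ makes all the other periodic orbits hyperbolic. The extension is in $\mathcal C$ and has the same set $Y_*$. The proposition for the extension implies it for $f$.

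### 4.1. Orbits avoiding $\Sigma$

**Lemma 4.2.** *$P(\Sigma)$ holds.*

*Proof.* Take $W$ as in §3.3, disjoint from $K$. Since $f^{-1}(\Lambda)\subset\Lambda\cup U$, we may take $W$ so small that $f^{-1}(W^r)\setminus U\subset W^r$.

Let $(J,n)$ be admissible, and choose $x\in J$ with $x_n\in K$. No $x_i$ with $i\le n$ lies in $\Lambda\cup W^a$, and $x_i\in W^r$ implies $x_{i-1}\in W^r$. So, for some $j\le n$,
$$x_0,\dots,x_{j-1}\in W^r,\qquad x_j,\dots,x_n\notin W.$$

For small $\delta$, all the $J_i$ are short by Lemma 3.1. Thus $J_j,\dots,J_{n-1}$ lie in a fixed compact set to which (F2) applies, and $|J_i|\le C\lambda^{i-n}$ for $j\le i\le n$.

If $j>0$, the short interval $J_j$ contains a point of $f(W^r)\setminus W$. It therefore lies in two adjacent fundamental intervals of bounded index. The earlier $J_i$ are its local preimages, so their total length is at most $2|M|$. Now (F4) gives (a).

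For fixed $J$, the index $j$ is bounded by (3.2). Then $|J_j|\le C\lambda^{j-n}$ bounds $n$, which gives (b). ∎

### 4.2. Removing one point

Let $O(c)$ be the closure of $\{f^k(c):k\ge1\}$. Throughout this subsection, assume that $P(Y)$ holds, that $y\in Y$, and that
$$O(c)\cap Y=\emptyset\quad\text{for }c=y\text{ and for all }c\in\Sigma\setminus Y.\tag{4.1}$$

**Lemma 4.3.** *For every $\varepsilon>0$ there is $r_0>0$ such that, if $T$ is an interval and $T_n\subset B(y,r_0)$ for some $n\ge1$, then $|T|\le\varepsilon\operatorname{dist}(T,y)$.*

*Proof.* Choose $\eta>0$ and an open $W\supset\Lambda$ such that $O(y)\cup W$ is at distance greater than $3\eta$ from $Y$. Put $K=M\setminus W$. Take $\delta$ from $P(Y)$ for $B(Y,\eta)$ and $K$, so small that Lemma 3.1 gives lengths less than $\eta$. We require $r_0\le\eta$.

Fix $x\in T$. Let $k\ge1$ be least with $|x_k-y_k|>\eta$, and let $l\ge k$ be least with $x_l\in K$. Then $k\le l\le n$, and $x_1,\dots,x_{l-1}$ are at distance greater than $2\eta$ from $Y$.

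For $j\ge1$, let $S^j$ be the component of $f^{-l}(B(x_l,2^{-j}\delta))$ containing $x$. Its iterates up to time $l$ are shorter than $\eta$. Consequently $y\notin S^1$, and $(f(S^j),l-1)$ is admissible. By (3.1), $\kappa_l(S^j)\le C$, so
$$|Df^l|\le C\,2^{1-j}\delta/|S^j|\quad\text{on }S^j.$$

Each component of $S^j\setminus S^{j+1}$ has an image of length at least $2^{-j-1}\delta$. Its own length is therefore at least $|S^j|/(4C)$. With $\theta=1-1/(4C)$, we obtain for $j\ge2$
$$|S^j|\le\theta^{j-1}|S^1|\le4C\theta^{j-1}\operatorname{dist}(S^j,y).$$
Choose $j\ge2$ with $4C\theta^{j-1}\le\varepsilon$. If $r_0$ is small enough, Lemma 3.1 gives $|T_l|<2^{-j}\delta$, and hence $T\subset S^j$. ∎

Let $K_0\ge1$ be the distortion bound in (F3) for $\xi=\frac12$ and $S=2|M|$. Fix $\varepsilon=1/(2K_0)$ and the corresponding $r_0$.

**Lemma 4.4.** *For $r\le r_0/2$, there is an open interval $N$ with $B(y,r)\subset N\subset B(y,2r)$ such that the orbit of $\partial N$ never meets $N$.*

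*Proof.* Put $B=B(y,r)$ and $V_k=\bigcup_{j=0}^kf^{-j}(B)$. Let $N_k$ be the component of $V_k$ containing $B$. We show by induction that $N_k\subset B(y,2r)$.

The interval $N_k$ is the union of $B$ and those components $X$ of $f^{-1}(V_{k-1})$ that meet $B$. For such an $X$, let $j\ge1$ be least with $f^j(X)\cap B\ne\emptyset$. Then $f^j(X)$ is a connected subset of $V_{k-j}$, so it lies in $N_{k-1}$. Lemma 4.3 gives $|X|\le\varepsilon r$, completing the induction.

Now $N=\bigcup_kN_k$ is a component of the open set $V=\bigcup_kV_k$, and $f^{-1}(V)\subset V$. Thus the orbit of $\partial N$ misses $V$. ∎

**Lemma 4.5.** *$P(Y\setminus\{y\})$ holds.*

*Proof.* Fix an open $U'\supset Y\setminus\{y\}$ and a compact $K\subset M\setminus\Lambda$. Choose $\rho>0$ so that:

- $B(y,\rho)$ misses $\Lambda$ and the sets $O(c)$ in (4.1);
- every component of an iterated preimage of $B(y,\rho)$ that meets $Y\setminus\{y\}$ lies in $U'$.

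The second requirement can be met by Lemma 3.1. Take $r\le\min(r_0/2,\rho/4)$ and let $N$ be as in Lemma 4.4. Put $U=U'\cup B(y,r/2)$.

Let $(J,n)$ be admissible for $U'$ and $K$. By taking $\delta$ small, we make all the $J_i$ as short as needed. If $J_0,\dots,J_{n-1}$ miss $B(y,r/2)$, apply $P(Y)$. Otherwise let $a\le b$ be the first and last times before $n$ at which they meet it. Then $J_a,J_b\subset N$, and
$$\kappa_n(J)\le\kappa_a(J)\,\kappa_{b-a}(J_a)\,\kappa_1(J_b)\,\kappa_{n-b-1}(J_{b+1}).$$
The first and last factors are bounded by $P(Y)$, applied with $U$ and the compact set $K\cup\overline{B(y,r/2)}$. It remains to bound the second factor.

If $a\le t\le b$ and $J_t$ meets $N$, then $J_t\subset N$, since no point of $\partial N$ maps into $N$. Pull $B(y,\rho)$ back from such a time along the intervals $J_i$. By the choice of $\rho$, the pullbacks contain no critical points, so all these inverse branches are diffeomorphisms.

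Let $t<t'$ be consecutive times in $[a,b]$ at which $J_i$ meets $N$. For $t\le i\le t'$, let $T_i\supset J_i$ be the pullback of $N$ from time $t'$. The intervals $T_{t+1},\dots,T_{t'}$ are disjoint. Indeed, if $T_i$ met $T_k$ with $t<i<k\le t'$, then $T_{i+t'-k}$ would meet $N$, and hence lie in $N$. This contradicts the choice of $t$ and $t'$.

By (F3), $f^{t'-i}$ has distortion at most $K_0$ on $T_i$. Lemma 4.3 gives $|T_t|\le2\varepsilon r\le\varepsilon|N|$. Therefore
$$|J_{t'}|\ge2|J_t|,\qquad\sum_{t\le i<t'}|J_i|\le2|M|K_0\frac{|J_{t'}|}{|N|}.\tag{4.2}$$
Summing a geometric series gives $\sum_{a\le i<b}|J_i|\le4|M|K_0$. Since $f^{b-a}|_{J_a}$ extends to a diffeomorphism onto $B(y,\rho)$, (F3) bounds its distortion. This proves (a).

Suppose that one interval $J$ occurs in infinitely many admissible pairs. By the first inequality in (4.2), its iterates meet $B(y,r/2)$ only finitely often. Some iterate of $J$ then contradicts part (b) of $P(Y)$. ∎

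*Proof of Proposition 4.1.* The relation $y'\in O(y)$ is transitive. For $y\in\Sigma\setminus Y_*$, the set $O(y)$ contains neither $y$ nor a point of $Y_*$. So whenever $Y_*\subsetneq Y\subset\Sigma$, some $y\in Y\setminus Y_*$ satisfies $O(y)\cap Y=\emptyset$.

Start with $Y=\Sigma$ and remove such points one at a time. Condition (4.1) holds at each step, and Lemmas 4.2 and 4.5 give $P(Y_*)$. ∎

## 5. The conjugacy near non-repelling cycles

Let $\mathcal B$ be the open set of points having an iterate in an attracting side. A measure $\nu$ is *doubling* near $p$ if $\nu(3R)\le C\nu(R)$ for all intervals $R$ near $p$.

**Proposition 5.1.** *Suppose (S) holds. There is a conjugacy $H$, equal to $h$ on $Q$ and outside $\mathcal B$, with the following property. Near each $p\in\Lambda$ there is a non-atomic doubling measure $\nu$ such that $|H(I)|\asymp\nu(I)$ whenever $I$ lies in an attracting side or is a fundamental interval in a repelling side.*

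*Proof.* We take $d\nu=\Psi'(x-p)\,dx$, where $\Psi$ is an odd increasing function with
$$z\Psi'(z)/\Psi(z)\asymp1.\tag{5.1}$$
Such a measure is doubling. If $\operatorname{dist}(R,p)\ge2|R|$, its density is comparable to a constant on $3R$. Otherwise both $\nu(R)$ and $\nu(3R)$ are comparable to $\Psi(|R|)$.

We first construct a local conjugacy $H_0$ on the attracting sides.

**Step 1: Cycles that are not superattracting.** The corresponding cycle of $\tilde f$ has the same type. Put $\Psi(z)=\operatorname{sgn}(z)|z|^\alpha$, where $\alpha=\tilde\chi/\chi$ in the hyperbolic case and $\alpha=d/\tilde d$ in the parabolic case. By (3.2), every conjugacy matching these two cycles maps $D_k$ to an interval of length comparable to $\nu(D_k)$. This settles the repelling sides.

On a cycle of attracting sides, choose $D_0$ so close to $\Lambda$ that every point of $Q\cap\bigcup_kD_k$ is an iterate of a point of $Q\cap D_0$. This is possible because $Q$ consists of finitely many orbits.

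On $D_0$, let $H_0$ be the piecewise affine interpolation of $h$ at the finite set $\partial D_0\cup(Q\cap D_0)$. Extend it by $H_0\circ f=\tilde f\circ H_0$. Then $H_0=h$ on the nearby points of $Q$. By (F4), on $D_k$ we have
$$DH_0\asymp|h(D_k)|/|D_k|\asymp|x-p|^{\alpha-1}.$$

**Step 2: Superattracting cycles.** Near each point $p$ of the cycle, write
$$f(x)-f(p)=\pm(x-p)^{\ell(p)}e^{b(x)},$$
where $b$ is $C^1$ and $\ell(p)=1$ at non-critical points. Define the Böttcher height
$$G(x)=-\log|x-p|-\sum_{k\ge0}\frac{b(f^k(x))}{\ell(p)\ell(f(p))\cdots\ell(f^k(p))}.$$
The series converges in $C^1$. Thus $\beta(x)=\operatorname{sgn}(x-p)e^{-G(x)}$ is a $C^1$ coordinate, and $G(f(x))=\ell(p)G(x)$.

Fix $p$, of period $s$, and let $m$ be the product of the orders along its cycle. Then
$$|f^{ks}(x)-p|\asymp\exp(-m^kG(x)).$$
So (S) says exactly that, for $x,y\in Q\setminus\{p\}$ near $p$,
$$G(x)\ge G(y)\iff\tilde G(h(x))\ge\tilde G(h(y)).$$
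This is automatic for points on the same side of $p$. If $m$ is even, $f^s$ maps both sides to one side, so (S) always holds.

The heights of these points, multiplied by all integer powers of $m$, form finitely many geometric progressions. By (S), the rule $G(x)\mapsto\tilde G(h(x))$ defines a strictly increasing map on their union that commutes with multiplication by $m$. Linear interpolation gives $\psi\colon(0,\infty)\to(0,\infty)$ with
$$\psi(mt)=m\psi(t),\qquad\psi'\asymp1.$$
If there are no such points, take $\psi(t)=t$.

Let $p'$ be a point of the cycle, with $f^j(p')=p$ and $0\le j<s$. Let $\sigma$ be the order of $f^j$ at $p'$. Near $p'$, define $H_0$ to preserve sides and to satisfy
$$\tilde G(H_0(x))=\psi(\sigma G(x))/\sigma.$$
Then $H_0$ is a local conjugacy and agrees with $h$ on $Q$. In the coordinates $\beta$ and $\tilde\beta$, it is the odd function given for $z>0$ by $\Psi(z)=\exp(-\psi(-\sigma\log z)/\sigma)$. This function satisfies (5.1), and $DH_0(x)\asymp\Psi'(x-p')$.

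**Step 3: Extension.** The germ $\varphi_0=h^{-1}\circ H_0$ is increasing on each attracting side, commutes with $f$, and fixes the points of $Q$.

Given $x\in\mathcal B$, take $n$ large. Let $L\ni x$ be a maximal interval with no critical point of $f^n$ in its interior, working in a lift if $M$ is a circle. The endpoints of $f^n(L)$ belong to $Q$. No point of $Q$ separates $x_n$ from $\varphi_0(x_n)$, so we may define
$$\varphi(x)=(f^n|_L)^{-1}(\varphi_0(x_n)).$$
This is independent of $n$. It is also independent of $L$, since a common endpoint of two such intervals is fixed.

The map $\varphi$ commutes with $f$ and fixes $Q\cap\mathcal B$. One value of $n$ works throughout a neighbourhood of $x$, so $\varphi$ is continuous and increasing. The segment from $x$ to $\varphi(x)$ lies in $\mathcal B$, and the same construction applied to $\varphi_0^{-1}$ gives an inverse.

Hence $\varphi$ is an increasing homeomorphism of each component of $\mathcal B$. Extend it by the identity and put $H=h\circ\varphi$. ∎

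## 6. Quasisymmetric rigidity

Let $H$ be given by Proposition 5.1, and write $\mu(R)=|H(R)|$. Note that $H(\Lambda)=\tilde\Lambda$ and $H(Y_*)=\tilde Y_*$. Let $\tilde\kappa_n$ be the analogue of $\kappa_n$ for $\tilde f$.

### 6.1. Pulling back an estimate

**Lemma 6.1.** *Let $R^+$ be the component of $f^{-n}(3R_n)$ containing an interval $R$. Suppose*
$$\kappa_n(R^+)\le C,\qquad\tilde\kappa_n(H(R^+))\le C,\qquad\mu(3R_n)\le A\mu(R_n).$$
*Then $R^+$ contains the $|R|/(3C)$-neighbourhood of $R$ in $M$, and $\mu(R^+)\le AC\mu(R)$.*

*Proof.* On $R^+$ we have $|Df^n|\le3C|R_n|/|R|$. A relative boundary point of $R^+$ maps to distance $|R_n|$ from $R_n$. This gives the first assertion. The derivative bound for $\tilde f$ gives
$$\mu(R_n)=|\tilde f^n(H(R))|\le C\,\frac{\mu(3R_n)}{\mu(R^+)}\,\mu(R),$$
which gives the second. ∎

### 6.2. Where to stop

Fix a sufficiently small $W$ as in §3.3, and put $K=M\setminus W$. Call $R$ *$\delta$-small* if some iterate $R_j$, $j\ge0$, meets $K$ and the first such iterate has length less than $\delta$.

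**Lemma 6.2.** *For every $\delta>0$ there is $A$ such that $\mu(3R)\le A\mu(R)$ whenever $R$ is not $\delta$-small.*

*Proof.* If $R$ meets $K$, then $|R|\ge\delta$, so $\mu(R)$ is bounded below. Suppose that $R\subset W$. Call an interval *thin* if it lies in a repelling side and contains no fundamental interval.

If $R$ is not thin, neither is $3R$. Adjacent fundamental intervals have comparable $\mu$-measures and comparable $\nu$-measures. Proposition 5.1 therefore gives $\mu(R)\asymp\nu(R)$ and $\mu(3R)\asymp\nu(3R)$. We conclude because $\nu$ is doubling.

If $R$ is thin, it lies in a union $\Delta$ of two adjacent fundamental intervals. The interval $3R$ is covered by boundedly many of their neighbours, so $\mu(3R)\le C\mu(\Delta)$.

The iterates of $R$ follow the repelling sides until some $R_j$ meets $K$, and then $|R_j|\ge\delta$. By (F4), $\tilde f^j$ has bounded distortion on $H(\Delta)$. Hence
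$$\mu(R)/\mu(\Delta)\asymp\mu(R_j)/\mu(\Delta_j),$$
and the right side is bounded below. ∎

### 6.3. Conclusion

*Proof of Theorem B.* Every point of $Y_*$ has an iterate in $U$. Choose $k_0$ and an open $U_0\supset Y_*$, with closure disjoint from $\Lambda$, such that every point of $U_0$ enters $U$ within $k_0$ steps. Choose an open $U_1\supset Y_*$ with $\overline{U_1}\subset U_0$.

Take $W$ as in §6.2, so small that $f(W)\cap U_0=\emptyset$. We will apply Proposition 4.1 to $f$ with $(U_1,K)$, and to $\tilde f$ with $(H(U_1),H(K))$. Finally, take $\delta$ sufficiently small in terms of these choices.

Let $R$ be an interval containing a point $x\in E$. Let $n\ge0$ be the first time at which $R_n$ is not $\delta$-small or $x_n\in U_0$.

Such a time exists. Otherwise infinitely many $R_i$ would meet $K$ with length less than $\delta$. By Lemma 3.1, all the $R_i$ would then be short enough to miss $U_1$. This contradicts part (b) of $P(Y_*)$.

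By Lemma 6.2, or by the hypothesis at $E\cap U$, there is $n'\in[n,n+k_0]$ with
$$\mu(3R_{n'})\le A\mu(R_{n'}),$$
where $A$ is independent of $R$. Let $R^+$ be the component of $f^{-n'}(3R_{n'})$ containing $R$. We claim that $\kappa_{n'}(R^+)$ and $\tilde\kappa_{n'}(H(R^+))$ are uniformly bounded.

For $n=0$, this follows from (3.1). For $n\ge1$, the interval $R_{n-1}$ is $\delta$-small and meets $K$. Indeed, if it lay in $W$, then $R_n$ would be $\delta$-small and $x_n\notin U_0$. Thus $|R_{n-1}|<\delta$.

Within $k_0+1$ steps, the interval $f^{n-1}(R^+)$ maps into $3R_{n'}$, which has length $O(\delta)$. Since $f$ is constant on no interval, $f^{n-1}(R^+)$ is as short as we wish when $\delta$ is small. It also meets $K$.

By Lemma 3.1, the earlier iterates of $R^+$ are short too. Each contains a point $x_i\notin U_0$, and therefore misses $U_1$. So $(R^+,n-1)$ is admissible for $f$. By uniform continuity of $H$, the pair $(H(R^+),n-1)$ is admissible for $\tilde f$. Proposition 4.1 and (3.1) prove the claim.

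Lemma 6.1 now gives constants $\eta,C'>0$ such that, for every interval $R$ meeting $E$, the $\eta|R|$-neighbourhood of $R$ has $\mu$-measure at most $C'\mu(R)$. This neighbourhood again meets $E$. Repeating the enlargement $\lceil1/\eta\rceil$ times covers $3R$, so $H$ is qs at $E$. ∎

*Proof of Theorem A.* If (S) holds, apply Theorem B with $U=\emptyset$ and $E=M$. Conversely, a qs map and its inverse both preserve boundedness of ratios of distances from a point. So a qs conjugacy that agrees with $h$ on $Q$ forces (S). ∎
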